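# Clock recovery for time-changed Lévy processes via self-normalized statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the clock of a time-changed Lévy process from $n$ equidistant observations on a fixed interval. The Lévy process is unknown and only required not to be compound Poisson, and the clock may depend on it. The increments are scaled by a statistic of an earlier block, and their complex exponentials are divided by the empirical characteristic function of the block preceding them. The resulting estimator needs no tuning and converges at rate $n^{-1/2}$ whenever the speed of the clock is a positive Itô semimartingale. For rougher clocks we find the exact minimax rate. It is $n^{-(1+H)/3}$ for a speed that is Hölder of order $H\le 1/2$, and $n^{-1/3}$ without any regularity. The upper bounds are uniform over all the Lévy processes considered, while the lower bounds already hold for a known stable or variance gamma process. We also derive a Brownian bridge limit and confidence bands. Finally, if the clock is independent of the Lévy process, the minimax exponent is $1/2$ whatever the regularity.

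## 1. Introduction

We study the recovery of the clock $T$ in the model
$$X_t=L_{T_t},\qquad T_t=\int_0^t a_s\,ds,\qquad t\in[0,1], \tag{1.1}$$
from the increments $\Delta_j^nX=X_{j/n}-X_{(j-1)/n}$, $j=1,\dots,n$. Here $L$ is a Lévy process with unknown law, and the speed $a$ may depend on $L$. Such models go back to [6] and are standard in finance [4, 5], where $T$ is called business time. A constant factor can be moved between $T$ and $L$, so the quantity to estimate is
$$\tau_t=T_t/T_1 .$$

The problem of recovering a hidden time change was raised in [9]. [23] shows that a continuous record of $X$ determines a continuous clock, unless $L$ is compound Poisson, and [8] adapts the underlying jump counts to discrete data. Fast rates are known under structural conditions on $L$. When $L$ has a Brownian part, $T$ is proportional to integrated volatility. This can be estimated at rate $n^{-1/2}$ if the jumps have index below one [10] or are stable-like [13], but [11] show that this rate is impossible for general jumps of infinite variation. [3] estimates the normalized spot volatility from noisy data under arbitrary jump activity. For pure-jump $L$, the power variations of [21, 24], the realized Laplace transform of [22] and the recent work [7, 25] rely on a stable approximation at small scales. So does [18], where $X$ is sampled at hitting times. To our knowledge, the optimal rate for recovering the clock has not been known for general $L$, nor for stable $L$ when the clock is rough.

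Our starting point is the self-normalization that Todorov [20] introduced to estimate jump activity. He divides each increment by a power variation of the preceding block and takes the empirical characteristic function of the ratios. The division removes both the unknown rate at which the increments shrink and the unknown local level of volatility. It also preserves the martingale structure, because the block lies in the past.

A general Lévy process has neither moments nor a scaling limit, and a time change does not act on it as a dilation. It acts instead by raising the characteristic function to a power:
$$\mathbb E\big(e^{\mathrm iu\Delta_j^nX}\mid\mathcal F_{(j-1)/n}\big)\approx\exp\big(-a_{(j-1)/n}\,\psi(u)/n\big), \tag{1.2}$$
where $\psi$ is the exponent of $L$. We therefore split the normalization of [20] into two steps. The first scales the increments by the frequency at which the empirical characteristic function of an initial block leaves a small disc around one. This makes $\psi/n$ of a prescribed order for every $L$. The second divides $e^{\mathrm iu\Delta_j^nX}$ by the empirical characteristic function of the preceding block, which removes the local level of $a$.

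The resulting error bound involves no feature of $L$. It gives the rate $n^{-1/2}$ for the usual stochastic clocks, including when $L$ has Blumenthal–Getoor index zero, has no small-time limit law, or combines a Brownian part with arbitrary jumps. For rough clocks the rate is slower, and we show that it is optimal. The loss is caused by clocks that react to the jumps of $X$ between two observations.

Section 2 states the assumptions and Section 3 defines the statistics. Section 4 gives the rates of convergence, Section 5 the limit distribution and Section 6 the lower bound. Section 7 treats independent clocks. All proofs are collected in Section 8.

## 2. Setting and assumptions

Let $L$ be a real Lévy process relative to a filtration $(\mathcal G_s)$ satisfying the usual conditions. It has triplet $(b,c,\nu)$, and $\mathbb Ee^{\mathrm iuL_s}=e^{-s\psi(u)}$. Each $T_t$ is a $(\mathcal G_s)$-stopping time, $\mathcal F_t=\mathcal G_{T_t}$, and $a$ is $(\mathcal F_t)$-progressively measurable. Then $X$ is an $(\mathcal F_t)$-semimartingale with characteristics $(bT,\,cT,\,dT\otimes\nu)$; see [15].

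**Assumption A.** The exponent $\psi$ is unbounded.

This excludes only compound Poisson processes without drift ([2], Corollary I.3). For those no consistent estimator exists, because any two deterministic clocks with positive speeds give equivalent laws for $X$.

The second assumption has parameters $H\in[0,1]$, $p\in[2,\infty]$ and $A\ge2$.

**Assumption B.** For all $s\ne t$ in $[0,1]$,
$$1/A\le a_t\le A,\qquad \|a_t-a_s\|_{L^p(\mathbb P)}\le A|t-s|^H .$$

For $H=0$ the second condition is void. The case $p=\infty$ covers Hölder paths, while finite $p$ allows $a$ to jump, possibly together with $X$. After localization, $H=1/2$ and $p=2$ cover every Itô semimartingale $a$ with locally bounded characteristics for which $a_t$ and $a_{t-}$ are positive (Section 8.2). The model has no observation noise and no drift running on a different clock.

The rates are expressed through
$$\varpi=\min\Big\{\frac13,\ \frac{(1-2H)_+}{3-2/p}\Big\},\qquad \gamma=\frac{1-\varpi}{2}. \tag{2.1}$$
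Thus $\gamma=1/2$ for $H\ge1/2$ and $\gamma=1/3$ for $H=0$. For $p=\infty$ and $H\le1/2$ we have $\gamma=(1+H)/3$.

## 3. Construction of the self-normalized statistics

Put $k=\lceil\sqrt n\rceil$. The empirical characteristic function of the block preceding the $j$th increment is
$$\widehat\phi_j(u)=\frac1k\sum_{l=j-k}^{j-1}e^{\mathrm iu\Delta_l^nX},\qquad j=k+1,\dots,n .$$
Given a level $\lambda\in(0,1)$, the first block determines the scaling factor
$$\widehat u=\widehat u(\lambda)=\inf\{u\ge0:\ |1-\widehat\phi_{k+1}(u)|\ge\lambda\}, \tag{3.1}$$
with $\widehat u=0$ if the set is empty. A first-crossing rule of this type is used in [14] for Gaussian mixtures.

Let $\widetilde\phi_j(u)=\widehat\phi_j(u)$ if $|1-\widehat\phi_j(u)|\le1/2$, and $\widetilde\phi_j(u)=1$ otherwise. With the principal logarithm, set
$$Y_j(u)=1-\frac{e^{\mathrm iu\Delta_j^nX}}{\widetilde\phi_j(u)}-\log\widetilde\phi_j(u),\qquad S_t(v)=\frac1n\sum_{j=2k+1}^{\lfloor nt\rfloor}Y_j(\widehat uv),\quad v\in[0,1]. \tag{3.2}$$
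Local logarithms of empirical characteristic functions appear in [3, 13]. The ratio in (3.2) acts as a one-step correction, so that the error of $\widetilde\phi_j$ enters the conditional mean of $Y_j$ only at second order.

By (1.2), $S_t(v)$ should be close to $T_t\,\psi(\widehat uv)/n$. A single frequency is not enough, since a general $\psi$ can nearly vanish at arbitrarily large arguments. We therefore regress $S_t$ on $S_1$ in the real Hilbert space $L^2([0,1];\mathbb C)$, with inner product $\langle g,h\rangle=\operatorname{Re}\int_0^1g\bar h\,dv$ and norm $\|\cdot\|$:
$$\widehat\tau_t(\lambda)=(-1)\vee\frac{\langle S_t,S_1\rangle}{\|S_1\|^2}\wedge2,\qquad 0/0=0. \tag{3.3}$$
Taking the real part matters. The leading bias caused by dependence between $a$ and $L$ is orthogonal to the signal for this inner product.

## 4. Rates of convergence

Write $\|\cdot\|_\infty$ for the supremum over $t\in[0,1]$, and put
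$$\rho_n(\lambda)=\lambda\wedge\lambda^{1-1/p}n^{-H},\qquad r_n(\lambda)=(n\lambda)^{-1/2}+\rho_n(\lambda),\qquad\lambda_0=\frac1{32A^4}.$$
By (2.1),
$$\rho_n(\lambda)\le(n\lambda)^{-1/2}\qquad\text{whenever }\lambda\le n^{-\varpi}. \tag{4.1}$$

**Theorem 1.** *Under Assumptions A and B there is a constant $K$, depending only on $A$, such that for all $n$, $\lambda\le\lambda_0$ and $x>0$,*
$$\mathbb P\big(\|\widehat\tau(\lambda)-\tau\|_\infty>x\,r_n(\lambda)\big)\le\frac Kx+\frac K{\lambda\sqrt n}. \tag{4.2}$$
*In particular, $\|\widehat\tau(\lambda_0n^{-\varpi})-\tau\|_\infty=O_p(n^{-\gamma})$, uniformly over all models satisfying the two assumptions.*

This does not conflict with [11]. The factor $c$ is what makes integrated volatility $cT_t$ hard to estimate, and it cancels in $\tau$. If the law of $L$ is known, the proof shows that $\langle S_t,z\rangle/\|z\|^2$, with $z(v)=\psi(\widehat uv)/n$, estimates $T_t$ itself at the same rate.

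The level can be chosen from the data by Lepski's method [16]. Let $J=\lceil\frac13\log_2n\rceil$ and $\theta_l=l^22^{l/2}n^{-1/2}$. Let $\widehat l$ be the smallest $l\in\{1,\dots,J\}$ such that
$$\|\widehat\tau(2^{-l})-\widehat\tau(2^{-l'})\|_\infty\le2\theta_{l'}\qquad\text{for all }l'\in\{l,\dots,J\},$$
and put $\widehat\tau^*=\widehat\tau(2^{-\widehat l})$.

**Theorem 2.** *Uniformly over all models satisfying Assumptions A and B,*
$$\|\widehat\tau^*-\tau\|_\infty=\begin{cases}O_p(n^{-1/2}),&H\ge1/2,\\ O_p(n^{-\gamma}\log^2n),&H<1/2.\end{cases}$$

The estimator $\widehat\tau^*$ uses no knowledge of $L$, $H$, $p$ or $A$. By localization, it has rate $n^{-1/2}$ for every $L$ satisfying Assumption A and every Itô semimartingale speed of the kind described in Section 2.

## 5. Limit distribution

When $\lambda$ is of smaller order than $n^{-\varpi}$, the bias is negligible. Put $\xi_j(v)=1-e^{\mathrm i\widehat uv\Delta_j^nX}$ and
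$$\widehat\sigma_n^2=\frac{\lambda}{n\|S_1\|^4}\sum_{j=2k+1}^n\langle\xi_j,S_1\rangle^2 .$$

**Theorem 3.** *Fix a model satisfying Assumptions A and B. Let $\lambda=\lambda_n$ satisfy $\lambda\sqrt n\to\infty$ and $\lambda n^{\varpi}\to0$, and put $Z^n=\sqrt{n\lambda}\,(\widehat\tau(\lambda)-\tau)$. Then $\widehat\sigma_n=O_p(1)$ and the following hold.*

*(a) If $c=0$ and $\nu(\mathbb R)=\infty$, then*
$$\|Z^n-\widehat\sigma_n\mathbb B^n\|_\infty\stackrel{\mathbb P}{\longrightarrow}0 \tag{5.1}$$
*for processes $\mathbb B^n$ that converge $\mathcal F_1$-stably in law to $(\mathbb B_{\tau_t})_{t\le1}$. Here $\mathbb B$ is a standard Brownian bridge independent of $\mathcal F_1$.*

*(b) If, in addition, $L$ is symmetric and $\int(1\wedge u^2x^2)\,\nu(dx)=O(\nu(|x|>1/u))$ as $u\to\infty$, then $1/\widehat\sigma_n=O_p(1)$.*

*(c) If $c>0$ or $\nu(\mathbb R)<\infty$, then $\|Z^n\|_\infty$ and $\widehat\sigma_n$ tend to zero in probability.*

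Let $q_\alpha$ be the $(1-\alpha)$-quantile of the Kolmogorov distribution. In all cases, and for every $\iota>0$, it follows that
$$\liminf_n\ \mathbb P\Big(\|\widehat\tau(\lambda)-\tau\|_\infty\le\frac{q_\alpha\widehat\sigma_n+\iota}{\sqrt{n\lambda}}\Big)\ge1-\alpha. \tag{5.2}$$
In case (b), the band with $\iota=0$ is asymptotically exact. By Karamata's theorem, the tail condition in (b) holds when $\nu(|x|>\varepsilon)$ is regularly varying at zero with index in $(-2,0]$. For $H\ge1/2$, the level $\lambda$ may tend to zero arbitrarily slowly.

## 6. Optimality of the rates

Write $d_H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$.

**Assumption C.** There is a Lévy process $L'$ whose law on $[0,2]$ is absolutely continuous with respect to that of $L$. For some $C\ge1$ and $t_0>0$, the laws $P_t$ of $L'_t$ satisfy
$$P_t\le C\,\frac ts\,P_s,\qquad d_H^2(P_t,P_{t+s})\le C\,\frac{s^2}{t^2},\qquad0<s\le t\le t_0. \tag{6.1}$$

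Section 8.6 verifies this for symmetric stable processes of any index in $(0,2)$, and for symmetric tempered stable, normal inverse Gaussian and variance gamma processes.

**Theorem 4.** *Let $L$ satisfy Assumption C, and fix $H$, $p$ and $A$. There is $\varepsilon>0$ with the following property. For all large $n$ and every estimator $\widetilde\tau$, which may use the law of $L$, some clock satisfying Assumption B has*
$$\mathbb P\big(|\widetilde\tau-\tau_{1/2}|\ge\varepsilon n^{-\gamma}\big)\ge\varepsilon .$$
*With $n^{-1/2}$ in place of $n^{-\gamma}$, the clock can be taken deterministic.*

Hence $n^{-\gamma}$ is the minimax rate for every $H$ and $p$, and knowing the law of any of the processes above does not improve it. For example, a speed that is merely bounded above and below gives the rate $n^{-1/3}$ for every symmetric stable process of index below two. For Brownian motion, realized variance gives $n^{-1/2}$ under the same condition.

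The proof uses a clock that accelerates briefly after a large move of $X$. A price-reactive construction is also used in [17], for lower bounds in models with a Brownian component.

## 7. The case of an independent clock

When $T$ is independent of $L$, the bias can be removed to any order by extrapolating across levels. Fix an integer $m\ge1$. Put $\lambda=n^{-1/(2m+1)}$, $\lambda_l=\lambda(\log n)^{-l}$ for $l=1,\dots,m$, and
$$\widehat F_t(u)=\frac1n\sum_{j=k+1}^{\lfloor nt\rfloor}\big(1-e^{\mathrm iu\Delta_j^nX}\big).$$
Draw $\lceil\log n\rceil$ independent uniform variables $V$ on $[0,1]$, independently of the model. Among the frequencies $\widehat u(\lambda_l)V$, let $u_l$ maximize $|\widehat F_1|$. Put $y_l=\widehat F_1(u_l)$ and
$$\widehat\tau^{(m)}_t=\operatorname{Re}\sum_{l=1}^m\frac{\widehat F_t(u_l)}{y_l}\prod_{l'\ne l}\frac{y_{l'}}{y_{l'}-y_l}, \tag{7.1}$$
with the value zero if a denominator vanishes.

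**Theorem 5.** *Uniformly over all models satisfying Assumptions A and B with $H=0$ in which $T$ is independent of $L$,*
$$\|\widehat\tau^{(m)}-\tau\|_\infty=O_p\big(n^{-m/(2m+1)}(\log n)^{m+1}\big).$$

Since $m$ is arbitrary, this and the last part of Theorem 4 show that the minimax exponent for independent clocks is $1/2$ for every $H$. For $H<1/2$ we do not determine the remaining factor $n^{o(1)}$.

## 8. Proofs

We write $\mathbb E_j$ for expectation given $\mathcal F_{j/n}$. Unless stated otherwise, $K$ and the constants in $O(\cdot)$ depend only on $A$, and they may differ between occurrences.

### 8.1. Decompositions and additional notation

For $r\in[0,1]$ and a frequency $u$, put
$$z=\psi(u)/n,\qquad E_{j,r}=e^{\mathrm iu(X_{(j-1+r)/n}-X_{(j-1)/n})},\qquad E_j=E_{j,1},$$
$$a_{j,r}=a_{(j-1+r)/n},\qquad\alpha_j=a_{j,0},\qquad\bar a_j=\int_0^1a_{j,r}\,dr,$$
$$D_j=\mathbb E_{j-1}\bar a_j-\alpha_j,\qquad B_j=\mathbb E_{j-1}\int_0^1\big(e^{z\alpha_jr}E_{j,r}-1\big)(a_{j,r}-\alpha_j)\,dr .$$
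Note that $\operatorname{Re}z\ge0$. Let $X^c$ be the continuous martingale part of $X$, let $\widetilde\mu$ be its compensated jump measure, and put
$$M_t(u)=\mathrm iuX^c_t+\int_0^t\!\!\int(e^{\mathrm iux}-1)\,\widetilde\mu(ds,dx).$$
This is a square-integrable martingale, and $|M_t(u)|^2$ has compensator $2\operatorname{Re}\psi(u)\,T_t$. Itô's formula gives
$$de^{\mathrm iuX_t}=e^{\mathrm iuX_{t-}}\big(dM_t(u)-\psi(u)\,dT_t\big). \tag{8.1}$$

In the analysis of $S_t$ we take $u=\widehat uv$, so that these quantities become functions of $v$. Set
$$\zeta=\|z\|,\qquad f=z/\zeta,\qquad Q_t=S_t/\zeta-T_tf,$$
$$m_j=Y_j-\mathbb E_{j-1}Y_j,\qquad R_j=\mathbb E_{j-1}Y_j-z\,\mathbb E_{j-1}\bar a_j-zB_j .$$
With sums over $2k<j\le nt$, we have $Q=Q^1+Q^2+Q^3$, where
$$Q^1_t=\frac1{n\zeta}\sum m_j,\qquad Q^2_t=\frac fn\sum B_j,\qquad Q^3_t=f\Big(\frac1n\sum\mathbb E_{j-1}\bar a_j-T_t\Big)+\frac1{n\zeta}\sum R_j .$$

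### 8.2. Localization

Let $a$ be an Itô semimartingale as in Section 2. For any $\varepsilon>0$ there are a constant $A$ and a stopping time $\vartheta$ with $\mathbb P(\vartheta<1)\le\varepsilon$, before which $a\in[1/A,A]$ and the characteristics of $a$ are bounded. Let $a'_t$ be $a_{t\wedge\vartheta}$ clipped to $[1/A,A]$.

Standard estimates ([10], Section 2.1.5) give $\mathbb E(a'_t-a'_s)^2\le A'|t-s|$ for some $A'$. The clock with speed $a'$ again consists of stopping times, and it equals $T$ on $\{\vartheta\ge1\}$. So the first bound in Theorem 2 and (5.2) extend to each such model.

### 8.3. Preliminary results

**Lemma 1.** *If $u$ is bounded and $\mathcal F_{(j-1)/n}$-measurable, then*
$$1-\mathbb E_{j-1}E_{j,r}=z\,\mathbb E_{j-1}\int_0^rE_{j,s}a_{j,s}\,ds, \tag{8.2}$$
$$\mathbb E_{j-1}|1-E_{j,r}|^2=2\,\mathbb E_{j-1}(1-\operatorname{Re}E_{j,r})\le2A|z|, \tag{8.3}$$
$$e^{z\alpha_j}\,\mathbb E_{j-1}E_j=1-z(D_j+B_j), \tag{8.4}$$
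$$\mathbb E_{j-1}|E_j-1-\Delta_j^nM(u)|^2\le K|z|^2. \tag{8.5}$$

*Proof.* Taking conditional expectations in (8.1) gives (8.2), and (8.3) follows. By (8.1) and the product rule, $r\mapsto e^{z\alpha_jr}E_{j,r}$ has drift $-ze^{z\alpha_jr}E_{j,r}(a_{j,r}-\alpha_j)$. This gives (8.4).

Finally, $E_j-1-\Delta_j^nM(u)$ is the stochastic integral of $E_{j,r-}-1$ against $M(u)$, plus a term bounded by $A|z|$. The isometry and (8.3) give (8.5). ∎

The next lemma is the source of the uniformity in $L$.

**Lemma 2.** *Let $\lambda\le\lambda_0$. There is an event $G\in\mathcal F_{k/n}$ with $\mathbb P(G^c)\le K/(k\lambda)$ on which $\widehat u$ is bounded and $z(v)=\psi(\widehat uv)/n$ satisfies*
$$\frac{\lambda}{12A}\le\sup_{v\le1}|z(v)|\le4A\lambda,\qquad\sup_{v\le1}|z(v)|\le6\int_0^1|z(v)|\,dv. \tag{8.6}$$
*In particular, on $G$ we have $\lambda/K\le\zeta\le K\lambda$, $|f|\le6$ and $A|z|\le1/8$.*

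*Proof.* For any Lévy exponent $\Psi$, the function $|\Psi|^{1/2}$ is even and subadditive ([1], Proposition 7.15). Hence $|\Psi(w)|\le2|\Psi(y)|+2|\Psi(w-y)|$. Averaging over $y\in[0,u]$ gives
$$\sup_{0\le w\le u}|\Psi(w)|\le6\int_0^1|\Psi(uv)|\,dv. \tag{8.7}$$
This applies to $\psi$. It also applies pathwise to $\widehat\Psi=1-\widehat\phi_{k+1}$, which is a compound Poisson exponent.

Let $u_-$ and $u_+$ be the first positive points at which $|\psi|/n$ equals $\lambda/(12A)$ and $4A\lambda$, respectively. They exist by Assumption A and continuity. Put $G=\{u_-\le\widehat u\le u_+\}$. Then (8.6) holds on $G$.

For deterministic $u$, (8.2) and (8.3) give
$$\widehat\Psi(u)=\frac{\psi(u)}n\,\Gamma(u)+N(u),\qquad\Gamma(u)=\frac1k\sum_{j=1}^k\mathbb E_{j-1}\int_0^1E_{j,r}a_{j,r}\,dr,$$
where $N(u)$ is an average of martingale differences and
$$|\Gamma(u)|\le A,\qquad\operatorname{Re}\Gamma(u)\ge\frac1A-\frac{A^2|\psi(u)|}n,\qquad\mathbb E|N(u)|^2\le\frac{2A|\psi(u)|}{nk}.$$

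At $u_+$ we have $\operatorname{Re}\Gamma\ge1/(2A)$, so $|\widehat\Psi(u_+)|\ge2\lambda-|N(u_+)|$. On the other side, (8.7) gives
$$\sup_{u\le u_-}|\widehat\Psi(u)|\le\frac\lambda2+6\int_0^1|N(u_-v)|\,dv .$$
Thus $G$ occurs unless $|N(u_+)|>\lambda$ or $\int_0^1|N(u_-v)|\,dv\ge\lambda/12$. By Chebyshev's inequality, each of these events has probability at most $K/(k\lambda)$. ∎

Write $\mathbb E_G(\cdot)=\mathbb E(\cdot\,1_G)$. The event $G$ and the quantities $\widehat u$, $z$ and $f$ are $\mathcal F_{k/n}$-measurable. Lemma 1 therefore applies on $G$ to every increment that enters $Y_j$ with $j>2k$.

**Lemma 3.** *If $\lambda\le\lambda_0$ and $\lambda\sqrt n\ge1$, then*
$$\mathbb E_G\sup_t\|Q^1_t\|^2\le K/(n\lambda), \tag{8.8}$$
$$\mathbb E_G\sup_t\|Q^2_t\|^2\le K\lambda n^{-2H},\qquad\mathbb E_G\sup_t|\langle Q^2_t,f\rangle|\le K\rho_n(\lambda), \tag{8.9}$$
$$\mathbb E_G\sup_t\|Q^3_t\|\le K(n^{-1/2}+\lambda n^{-H}). \tag{8.10}$$

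*Proof.* We work on $G$. We have $m_j=(\mathbb E_{j-1}E_j-E_j)/\widetilde\phi_j$ and $|\widetilde\phi_j|\ge1/2$. So (8.3) gives $\mathbb E_{j-1}\|m_j\|^2\le K\lambda$, and Doob's inequality gives (8.8).

We turn to (8.9). Since $|e^{z\alpha_jr}-1|\le K\lambda$, the Cauchy–Schwarz inequality and (8.3) give, for each $v$,
$$|B_j|^2\le K\lambda\,\mathbb E_{j-1}\int_0^1(a_{j,r}-\alpha_j)^2\,dr .$$
This proves the first bound.

For the second, note that $\langle fB_j,f\rangle=\int_0^1|f|^2\operatorname{Re}B_j\,dv$. The variable
$$\chi=|\operatorname{Re}(e^{z\alpha_jr}E_{j,r})-1|\,1_G\le(K\lambda+1-\operatorname{Re}E_{j,r})\,1_G$$
is bounded by $K$, and it has mean at most $K\lambda$ by (8.3). Hence $\mathbb E(\chi|a_{j,r}-\alpha_j|)$ is at most $K\lambda$. By Hölder's inequality it is also at most $K\lambda^{1-1/p}n^{-H}$. So $\mathbb E_G|\operatorname{Re}B_j|\le K\rho_n(\lambda)$ for each $v$, which proves the second bound.

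It remains to show (8.10). The sum $n^{-1}\sum\bar a_j$ differs from $T_t$ by at most $Kk/n$. Replacing $\bar a_j$ by $\mathbb E_{j-1}\bar a_j$ adds a martingale whose supremum has $L^2$ norm at most $Kn^{-1/2}$. This handles the first part of $Q^3$.

For the second part, put $\eta_j=-\log\widetilde\phi_j-z\alpha_j$, so that $|\eta_j|\le1$. By (8.4),
$$R_j=(1+\eta_j-e^{\eta_j})+(e^{\eta_j}-1)\,z(D_j+B_j).$$
Let $\omega_j=\mathbb E_{j-1}\int_0^1|a_{j,r}-\alpha_j|\,dr$. Then $|D_j+B_j|\le K\omega_j$, and so
$$|R_j|\le K(|\eta_j|^2+\lambda^2\omega_j^2).$$

We claim that $|\eta_j|\le2|\widehat\phi_j-e^{-z\alpha_j}|$. We have $|1-e^{-z\alpha_j}|\le1/8$. If $|1-\widehat\phi_j|\le1/2$, the claim holds because the logarithm is 2-Lipschitz on that disc. Otherwise $|\eta_j|=|z\alpha_j|\le1/8$, while $|\widehat\phi_j-e^{-z\alpha_j}|\ge3/8$.

Applying (8.4) to each increment of the block gives $|\widehat\phi_j-e^{-z\alpha_j}|\le|N_j|+K\lambda d_j$, where
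$$N_j=\frac1k\sum_{l=j-k}^{j-1}(E_l-\mathbb E_{l-1}E_l),\qquad d_j=\frac1k\sum_{l=j-k}^{j-1}\big(\omega_l+|\alpha_l-\alpha_j|\big).$$
The variables $d_j$ and $\omega_j$ do not depend on $v$, and $\mathbb E(d_j^2+\omega_j^2)\le K(k/n)^{2H}\le Kn^{-H}$. Rosenthal's inequality for martingales, (8.3) and $k\lambda\ge1$ give, for each $v$,
$$\mathbb E_G|N_j|^4\le K(\lambda^2/k^2+\lambda/k^3)\le K\lambda^2/k^2 .$$
Therefore
$$\mathbb E_G\|R_j\|\le K\Big(\int_0^1\mathbb E_G|N_j|^4\,dv\Big)^{1/2}+K\lambda^2n^{-H}\le K\lambda\big(k^{-1}+\lambda n^{-H}\big).$$
Since $\zeta\ge\lambda/K$, (8.10) follows. ∎

### 8.4. Proofs of Theorems 1 and 2

We may assume $\lambda\sqrt n\ge1$, since otherwise (4.2) is trivial. Put $Q_*=\sup_t\|Q_t\|$. Because $\lambda n^{-H}\le\rho_n(\lambda)$ and $(n\lambda)^{-1}\le n^{-1/2}$, Lemma 3 gives
$$\mathbb E_G(Q_*^2\wedge1)\le K\big(n^{-1/2}+\rho_n(\lambda)\big),\qquad\mathbb E_G\sup_t|\langle Q_t,f\rangle|\le Kr_n(\lambda). \tag{8.11}$$
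Recall that $T_1\ge1/A$. On $G\cap\{Q_*\le1/(2A)\}$,
$$\frac{\langle S_t,S_1\rangle}{\|S_1\|^2}-\tau_t=\frac{\langle Q_t-\tau_tQ_1,\ T_1f+Q_1\rangle}{\|T_1f+Q_1\|^2}=\frac{\langle Q_t-\tau_tQ_1,f\rangle}{T_1}+O(Q_*^2). \tag{8.12}$$
The clipping in (3.3) cannot increase the error, and it bounds the error by 2. Hence, on all of $G$,
$$\|\widehat\tau(\lambda)-\tau\|_\infty\le K\sup_t|\langle Q_t,f\rangle|+K(Q_*^2\wedge1).$$
Now (8.11), Markov's inequality and Lemma 2 give (4.2). The last claim of Theorem 1 follows from (4.1).

For Theorem 2, fix $l_0$ with $2^{-l_0}\le\lambda_0$ and put $l_*=l_0\vee\lceil\varpi\log_2n\rceil$. For large $n$ we have $l_*\le J$. For $l_*\le l\le J$, (4.1) and (4.2) give
$$\mathbb P\big(\|\widehat\tau(2^{-l})-\tau\|_\infty>\theta_l\big)\le Kl^{-2}+K2^ln^{-1/2}.$$
These probabilities sum to at most $K/l_0+Kn^{-1/6}$. If none of the events occurs, then $\widehat l\le l_*$ because $\theta_l$ is increasing, and so $\|\widehat\tau^*-\tau\|_\infty\le3\theta_{l_*}$.

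If $H\ge1/2$, then $\theta_{l_*}=l_0^22^{l_0/2}n^{-1/2}$. Otherwise $\theta_{l_*}\le Kn^{-\gamma}\log^2n$ for large $n$. Since $l_0$ can be taken arbitrarily large, the theorem follows. ∎

### 8.5. Proof of Theorem 3

Here constants may depend on the fixed model. We have $\mathbb P(G)\to1$ and work on $G$. The conditions on $\lambda$ imply $\lambda\to0$ and $\sqrt{n\lambda}\,\rho_n(\lambda)\to0$. By (8.9)–(8.12), uniformly in $t$,
$$Z^n_t=\frac{U^n_t-\tau_tU^n_1}{T_1}+o_p(1),\qquad U^n_t=\kappa_n\sum_{2k<j\le nt}\langle m_j,f\rangle,\qquad\kappa_n=\frac{\sqrt{\lambda/n}}{\zeta}. \tag{8.13}$$
Note that $\kappa_n\asymp(n\lambda)^{-1/2}$.

Let $g_n(x)=\langle1-e^{\mathrm i\widehat u\,\cdot\,x},f\rangle$, so that $|g_n(x)|\le2\wedge|\widehat ux|$. Put $V^n_t=0$ for $t\le2k/n$, and afterwards
$$V^n_t=\kappa_ng_n'(0)(X^c_t-X^c_{2k/n})+\kappa_n\int_{2k/n}^t\!\int g_n(x)\,\widetilde\mu(ds,dx).$$
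By the stochastic Fubini theorem, $\Delta_j^nV^n=-\kappa_n\langle\Delta_j^nM,f\rangle$ for $j>2k$. The predictable variation of $V^n$ is $\sigma_n^2(T_t-T_{2k/n})_+$, where
$$\sigma_n^2=\kappa_n^2\Big(c\,g_n'(0)^2+\int g_n^2\,d\nu\Big)\le2\kappa_n^2\int_0^1\operatorname{Re}\psi(\widehat uv)\,dv\le K .$$

By (8.3), $\mathbb E_G|1/\widetilde\phi_j-1|^2\le K\lambda$. Together with (8.2) and (8.5), this gives $\mathbb E_G\|m_j+\Delta_j^nM\|^2\le K\lambda^2$. These terms are martingale differences, so
$$\mathbb E_G\sup_t|U^n_t-V^n_{\lfloor nt\rfloor/n}|^2\le K\lambda\to0. \tag{8.14}$$

Next we identify $\widehat\sigma_n$. We have $S_1=\zeta(T_1f+o_p(1))$ and $\kappa_n^2\sum_j\|\xi_j\|^2=O_p(1)$. Hence
$$\widehat\sigma_n^2=T_1^{-2}\kappa_n^2\sum_jg_n(\Delta_j^nX)^2+o_p(1).$$
By (8.5),
$$\kappa_n^2\,\mathbb E_{j-1}g_n(\Delta_j^nX)^2=n^{-1}\big(\sigma_n^2\,\mathbb E_{j-1}\bar a_j+O(\sqrt\lambda)\big).$$
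The sum of the conditionally centered terms has variance $O(1/(n\lambda))$, because $g_n$ is bounded. Therefore
$$\widehat\sigma_n=\sigma_n/\sqrt{T_1}+o_p(1). \tag{8.15}$$

*Part (a).* On $G\cap\{\sigma_n\ge(n\lambda)^{-1/4}\}$, let $h_n=\kappa_ng_n/\sigma_n$. Elsewhere let $h_n(x)=1_{\{|x|>1/n\}}\nu(|x|>1/n)^{-1/2}$. Then $h_n$ is $\mathcal F_{k/n}$-measurable, $\int h_n^2\,d\nu=1$, and $|h_n|\le\varepsilon_n$ for some deterministic $\varepsilon_n\to0$. Put
$$W^n_t=\int_0^t\!\!\int1_{\{s>2k/n\}}h_n(x)\,\widetilde\mu(ds,dx).$$
The processes $V^n$ and $\sigma_nW^n$ coincide unless $\sigma_n<(n\lambda)^{-1/4}$. So Doob's inequality gives $\|V^n-\sigma_nW^n\|_\infty=o_p(1)$.

We use the following case of [12], Theorem IX.7.3. Suppose that square-integrable martingales $W^n$ have jumps tending uniformly to zero. Suppose also that, in probability and for each $t$, their predictable variations tend to $T_t$ and their predictable covariations with every bounded martingale tend to zero. Then $W^n$ converges stably to $(W_{T_t})$, where $W$ is a Brownian motion independent of $\mathcal F_1$.

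Only the last condition needs checking. By [12], Lemma III.4.24, the covariation with a bounded martingale equals $\int_{2k/n}^t\!\int h_n(x)\Theta(s,x)\,\nu(dx)\,dT_s$. Here $\Theta$ is a predictable function that does not depend on $n$, and $\mathbb E\int_0^1\!\int\Theta^2\,d\nu\,dT<\infty$. For any $\delta>0$, the covariation is bounded in modulus by
$$\Big(T_1\int_0^1\!\!\int_{|x|\le\delta}\Theta^2\,d\nu\,dT\Big)^{1/2}+\varepsilon_n\int_0^1\!\!\int_{|x|>\delta}|\Theta|\,d\nu\,dT .$$
This tends to zero on letting $n\to\infty$ and then $\delta\to0$.

Thus $\mathbb B^n_t=(W^n_t-\tau_tW^n_1)/\sqrt{T_1}$ has the stated limit. The limit of $W^n$ is continuous, so the rounding of time in (8.14) is negligible. Now (5.1) follows from (8.13)–(8.15).

*Part (b).* By symmetry $0\le f\le6$, and so $\int_0^1f\,dv\ge1/6$. For $|y|\ge1$, the set $\{v\in[0,1]:1-\cos vy<\delta\}$ has measure at most $K\sqrt\delta$. Taking $\delta$ small gives $g_n(x)\ge1/K$ for $|x|>1/\widehat u$. Since $\widehat u\ge u_-\to\infty$, the tail condition gives
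$$\nu(|x|>1/\widehat u)\ge K^{-1}\sup_{u\le\widehat u}\psi(u)\ge n\lambda/K .$$
Hence $\sigma_n\ge1/K$, and (8.15) gives the claim.

*Part (c).* By (8.13)–(8.15), it suffices to show that $\sigma_n\to0$. If $c=0$ and $\nu$ is finite, then $\sigma_n^2\le4\kappa_n^2\nu(\mathbb R)\to0$.

If $c>0$, then $\psi(u)\sim cu^2/2$. So $\widehat u^2\asymp n\lambda$, and $f$ tends to the real function $\sqrt5\,v^2$. It follows that $g_n'(0)=\widehat u\langle-\mathrm iv,f\rangle=o(\widehat u)$. Dominated convergence gives $\int g_n^2\,d\nu=o(\widehat u^2)$. Again $\sigma_n\to0$. ∎

### 8.6. Proof of Theorem 4

We construct two clocks as functions of the driving path and of independent uniform variables $U_j$, which are included in $\mathcal G_0$. The first clock is $T_t=t$. Let $\varepsilon_0>0$ be a small constant. We begin by driving both clocks with $L'$.

*Deterministic alternative.* Take $a_t=1+\varepsilon_0t/\sqrt n$. The increments are independent, and each is run for an additional time of at most $\varepsilon_0n^{-3/2}$. By (6.1), the squared Hellinger distance between the two samples is at most $C\varepsilon_0^2$. The two values of $\tau_{1/2}$ differ by at least $\varepsilon_0/(16\sqrt n)$. This alternative serves for the last claim of the theorem, and hence for $H\ge1/2$.

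*Reactive alternative, $H<1/2$.* Put
$$\lambda=n^{-\varpi},\qquad s_n=\frac1{2n},\qquad t_n=\frac1{n\lambda},\qquad\pi_n=\frac\lambda{2C},\qquad\delta=\frac{\varepsilon_0}{\sqrt{n\lambda^3}} .$$
By (2.1), $\delta\le\varepsilon_0$ and $\delta\lambda^{1/p}n^H\le\varepsilon_0$. By (6.1), $\pi_nP_{t_n}\le P_{s_n}$ for large $n$. Let $q:\mathbb R\to[0,1]$ be a density of $\pi_nP_{t_n}$ with respect to $P_{s_n}$. Let $w$ be the triangular function of height one on $[1/2,1]$, whose integral is $1/4$.

For $j\le n/2$ and $t\in[(j-1)/n,j/n]$, define recursively
$$I_j=1\big\{U_j\le q(X_{(j-1/2)/n}-X_{(j-1)/n})\big\},\qquad a_t=1+\delta I_j\,w(nt-j+1),$$
and put $a_t=1$ afterwards. The speed is one on the first half of each interval, and $I_j$ is known at its midpoint. So the $T_t$ are stopping times, and $T_1\le2$.

By the strong Markov property, the pairs $(\Delta_j^nX,I_j)$ are independent across $j$ and independent of the later increments. On $\{I_j=1\}$, the first half-increment has the sub-probability law $\pi_nP_{t_n}$. Thus, for $j\le n/2$, the law of $\Delta_j^nX$ is
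$$(P_{s_n}-\pi_nP_{t_n})*P_{s_n}+\pi_nP_{t_n+s_n+\delta/(4n)} .$$
For $\delta=0$ this is $P_{1/n}$. Adding a common measure to two measures does not increase their Hellinger distance. So (6.1) bounds the squared distance between the two samples by
$$\frac n2\,\pi_nC\Big(\frac{\delta}{4nt_n}\Big)^2=\frac{n\lambda^3\delta^2}{64}=\frac{\varepsilon_0^2}{64}.$$

On the other hand, $T_{1/2}-1/2=T_1-1=\delta\sum_jI_j/(4n)$. The $I_j$ are independent Bernoulli variables with mean $\pi_n$, and $n\pi_n\to\infty$. With probability tending to one, therefore,
$$\tau_{1/2}-\frac12\ge\frac{\delta\pi_n}{64}=\frac{\varepsilon_0}{128C}\,n^{-\gamma}.$$

*Conclusion under $L'$.* For either alternative, choose $\varepsilon_0$ so that the total variation distance between the samples is at most $1/4$. The two-point argument then shows that, under one of the two clocks, any estimator errs by at least half the separation with probability at least $1/3$.

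*Passage to $L$.* The error event is a measurable set of values of the path on $[0,2]$ and of $(U_j)$. By absolute continuity, there is $\varepsilon>0$ such that every such set with probability at least $1/3$ under $L'$ has probability at least $\varepsilon$ under $L$.

It remains to check Assumption B under $L$, which is clear for the deterministic clocks. The Hellinger affinity of the path laws of $L$ and $L'$ on $[0,1]$ is positive. By independence of the increments, it is the $2n$th power of the affinity on $[0,s_n]$. So the law of $L_{s_n}$ is within squared distance $K_L/n$ of $P_{s_n}$, where $K_L$ depends on $L$ and $L'$. Under $L$ this gives
$$\mathbb P(I_j=1)\le2\pi_n+2K_L/n\le K_L'\lambda,\qquad K_L'=1+2K_L .$$
Since $w$ is 4-Lipschitz,
$$\|a_t-a_s\|_{L^p}\le8\delta(K_L'\lambda)^{1/p}\,(1\wedge n|t-s|)\le8K_L'\varepsilon_0|t-s|^H .$$
Assumption B follows for small $\varepsilon_0$. ∎

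*Verification of Assumption C.* A symmetric $\beta$-stable process has density $\varphi_t(x)\asymp t^{-1/\beta}\wedge t|x|^{-1-\beta}$, which gives the first part of (6.1). The second part holds because its scale family has finite Fisher information.

Next, a Cauchy process subordinated by a gamma process has density
$$\varphi_t(x)=\frac{t}{\pi\,\Gamma(1+t)}\int_0^\infty\frac{y^te^{-y}}{x^2+y^2}\,dy .$$
The integral over $(0,1)$ decreases in $t$. For $t\le1$, the integral over $(1,\infty)$ is at most a constant times that over $(1/2,1)$. This gives the first part of (6.1). The second is inherited from the gamma law, whose Fisher information for the shape $t$ is $O(t^{-2})$. The Lévy density of this process is $1/(2|x|)+O(\log(1/|x|))$ near zero. A linear change of time preserves (6.1).

Finally, two symmetric pure-jump Lévy processes have equivalent laws on $[0,2]$ if their Lévy measures are equivalent and at finite Hellinger distance ([19], Theorem 33.1). This links the tempered stable process to the stable one and the normal inverse Gaussian process to the Cauchy process. It also links the variance gamma process to the subordinated Cauchy process above.

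### 8.7. Proof of Theorem 5

Constants may now depend on $m$. Put $F_t(z)=n^{-1}\sum_{k<j\le nt}(1-e^{-z\bar a_j})$. The $r$th Taylor coefficient of $F_t$ is bounded by $A^r/r!$, and $F_1'(0)\ge1/(2A)$ for large $n$. So $|F_1(z)|\asymp|z|$ on a fixed disc around zero. Matching Taylor coefficients successively gives, on this disc,
$$F_t(z)=\sum_{r=1}^m\beta_r(t)F_1(z)^r+O(|z|^{m+1}),\qquad|\beta_r(t)|\le K, \tag{8.16}$$
where $\beta_1(t)=F_t'(0)/F_1'(0)=\tau_t+O(n^{-1/2})$.

We work on the intersection of the events of Lemma 2 for $\lambda_1,\dots,\lambda_m$, whose probability tends to one. Condition on $T$, the first $k$ increments and the uniform draws. The remaining increments are then independent, and $\widehat F_t(u)$ has mean $F_t(\psi(u)/n)$. Doob's inequality, summed over the $m\lceil\log n\rceil$ candidate frequencies, gives
$$e_n:=\max_u\sup_t\big|\widehat F_t(u)-F_t(\psi(u)/n)\big|=O_p\big(\sqrt{\lambda\log n/n}\big)=o_p(\lambda_m).$$

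By (8.6), every candidate at level $\lambda_l$ has $|\psi(u)|/n\le K\lambda_l$. Also by (8.6), each draw gives $|\psi(u)|/n\ge\lambda_l/K$ with probability at least $1/12$. Hence, with probability tending to one, $\lambda_l/K\le|y_l|\le K\lambda_l$ for all $l$. Consecutive levels differ by the factor $\log n$, so the products in (7.1) are then bounded by $2^m$.

From (8.16),
$$\frac{\widehat F_t(u_l)}{y_l}=\sum_{r=1}^m\beta_r(t)\,y_l^{r-1}+O(\lambda^m+e_n/\lambda_m).$$
The products in (7.1) are the Lagrange weights that evaluate a polynomial of degree at most $m-1$ at zero. Therefore, uniformly in $t$,
$$\widehat\tau^{(m)}_t=\beta_1(t)+O_p\big(\lambda^m+(\log n)^{m+1/2}(n\lambda)^{-1/2}\big).$$
Since $\lambda^m=(n\lambda)^{-1/2}=n^{-m/(2m+1)}$, the theorem follows. ∎
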